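# Diffeomorphisms and positive curvature: a short proof by reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frenck proved that the diffeomorphism group of a high-dimensional simply connected spin manifold with a nonzero rational Pontryagin class produces elements of infinite order in the homotopy groups of its spaces of positively curved metrics. We give a short proof. We construct one diffeomorphism of $M\times\mathbb R^{k-1}$ whose mapping torus has nonzero $\hat A$-genus, and turn it into a family of diffeomorphisms of $M$ by taking commutators with the coordinate reflections. The proof uses neither block diffeomorphisms nor the Burghelea–Lashof splitting, and its only characteristic class computation is a comparison of signs.

## 1. Introduction

Let $M$ be a closed smooth $d$-manifold and $D\subset M$ an embedded closed $d$-disc. Write $\mathrm{Diff}(M,D)$ for the group of diffeomorphisms fixing $D$ pointwise, and $\mathcal R^+(M)$ for the space of metrics of positive scalar curvature. Let $\mathcal R_C(M)\subset\mathcal R^+(M)$ be invariant under orientation-preserving diffeomorphisms. Examples are the spaces of metrics of positive Ricci or sectional curvature.

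**Theorem** (Frenck [F1, Theorem A]). *Let $M^d$ be a closed simply connected spin manifold with a nonzero rational Pontryagin class, and let $g\in\mathcal R_C(M)$. Suppose that $d+k=4m$ and $1\le k\le\min(\frac{d-1}3,\frac{d-5}2)$. Then the orbit map $f\mapsto f^*g$ induces a nontrivial map*
$$\pi_{k-1}\mathrm{Diff}(M,D)\otimes\mathbb Q\longrightarrow\pi_{k-1}\mathcal R_C(M)\otimes\mathbb Q .$$

We find a class in $\pi_{k-1}\mathrm{Diff}(M,D)$ no nonzero power of which becomes trivial in $\pi_{k-1}(\mathcal R^+(M),g)$. For $k=1$ this gives infinitely many path components, which is the meaning of the theorem in that case. For $k=2$ the statement also holds after abelianising.

### Previous work

Hanke, Schick and Steimle [HSS] constructed bundles over spheres with nonzero $\hat A$-genus, without an explicit description of the fibre. Krannich, Kupers and Randal-Williams [KKRW] constructed one with fibre $\mathbb HP^2$, and Frenck extended their method to prove the theorem. His later paper [F2] treats general Pontryagin numbers in a somewhat larger range. Mandal and Sarkar [MS] work out the case of $\mathbb OP^2$ in detail. The papers [KKRW, F1, F2, MS] all go through block bundles, and the simplest proof of the full theorem that I know is that of [F1].

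That proof has four stages.

1. It identifies homotopy groups of the space of homotopy equivalences modulo block diffeomorphisms with surgery structure sets.
2. It constructs a structure using $G/O$, real $K$-theory and the Pontryagin character. It shows that $\hat A\neq0$ using results of [BB] and [FR] on the coefficients of multiplicative sequences.
3. It obtains a fibre bundle from the Burghelea–Lashof splitting [BL, Corollary D]. The numerical range for this splitting comes from Igusa's stability theorem.
4. It supplies a section with trivial normal bundle and a fibrewise spin structure.

### What is new

The proof below rests on two observations.

* **A sign argument (§3).** If a manifold has no rational Pontryagin classes below the top one, its signature and $\hat A$-genus have opposite signs. On a product of two such manifolds they have the same sign. Cancelling the signatures therefore cannot cancel the $\hat A$-genera. Together with an explicit cut-and-paste construction, this replaces stage 2.
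* **A commutator argument (§4).** Take a diffeomorphism homotopic to the identity, and form its commutator with the reflection of a coordinate. The result can be isotoped to preserve that coordinate, and its $\hat A$-invariant is doubled. The proof consists of general position and one rotation. This replaces the block spaces of stage 1 and the splitting theorem of stage 3.

Stage 4 disappears. Everything is supported away from $D$, and the manifolds that must be spin are homotopy equivalent to spin manifolds.

Igusa's theorem and simply connected surgery remain inputs, as they are in the earlier proof. No lemma of [F1], [F2] or [KKRW] is used, and no comparison theorem between bundles and block bundles is quoted.

Several ideas are borrowed. Detection by the $\hat A$-genus goes back to Hitchin [Hit]. The filtration in §2 is Gromoll's [Gr]. That the invariant depends only on the isotopy class of a single diffeomorphism is noted in [KKRW]. The principle that an involution controls concordance obstructions away from the prime 2 underlies [Ha], [BL] and [WW], and §4 is a direct geometric implementation of it.

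### Standard results used

Besides transversality, isotopy extension and uniqueness of collars and tubular neighbourhoods, we use the following. Pontryagin classes are always rational.

**(A) Serre** [Se, Ch. V]. If $q$ is odd, every class in $H^q(L;\mathbb Z)$ of a finite complex $L$ has a nonzero multiple that is pulled back from $S^q$.

**(B) Hirzebruch; Milnor–Kervaire** [Hir, MK]. Let $Z^{4n}$, $n\geq1$, be closed and oriented with $p_1=\dots=p_{n-1}=0$. With $B_{2n}\ne0$ the Bernoulli number,
$$\operatorname{sign}Z=\frac{2^{2n}(2^{2n-1}-1)|B_{2n}|}{(2n)!}\,p_n[Z],\qquad \hat A(Z)=-\frac{|B_{2n}|}{2\,(2n)!}\,p_n[Z].$$
In particular
$$\hat A(Z)=-c_n\operatorname{sign}Z\quad\text{with } c_n>0. \tag{1}$$
In every dimension $4n$ there is a closed connected manifold of nonzero signature that is *almost parallelisable*, that is, parallelisable after removing a disc. Such a manifold satisfies (1).

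**(C) Simply connected surgery** [Br, Ch. II]. Let $f\colon W\to Y$ be a degree one map of compact oriented $4m$-manifolds, $m\ge2$, that restricts to a diffeomorphism of the boundaries. Suppose that $Y$ is simply connected, that $TW$ is stably pulled back from a vector bundle on $Y$, and that $\operatorname{sign}W=\operatorname{sign}Y$. Then surgeries in the interior of $W$ turn $f$ into a homotopy equivalence. We also use the $h$-cobordism theorem [Sm], relative to a product structure on the side boundary.

**(D) Lichnerowicz** [LM]. A closed spin manifold of positive scalar curvature has $\hat A=0$.

**(E) Igusa** [Ig, p. 6]. Let $V$ be the interior of a compact manifold. Its *concordance group* $C(V)$ consists of the compactly supported diffeomorphisms of $V\times[0,\infty)$, which may move $V\times0$. The stabilisation map $\sigma\colon C(V)\to C(V\times\mathbb R)$ is $q$-connected if $\dim V\ge\max(2q+7,3q+4)$. Its definition is recalled in §4.

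## 2. Reduction to two propositions

From now on all diffeomorphisms, isotopies and homotopies have compact support. A diffeomorphism is *homotopically trivial* if it is homotopic to the identity. This property is preserved by isotopy, products, inverses and conjugation.

Put $U=M\setminus D$. For $0\le s\le k-1$, let $G_s$ be the group of diffeomorphisms of $U\times\mathbb R^{k-1}$ that preserve each of the last $s$ coordinates. Thus $G_0\supset\dots\supset G_{k-1}$. An element of $G_{k-1}$ defines a based map
$$S^{k-1}=\mathbb R^{k-1}\cup\{\infty\}\longrightarrow\mathrm{Diff}(M,D).$$

Extend $\phi\in G_0$ by the identity to $M\times S^{k-1}$. Its mapping torus $T_\phi$ is a closed oriented $4m$-manifold. Set
$$A(\phi)=\hat A(T_\phi).$$
This is an isotopy invariant. It is a homomorphism, since a bundle over a pair of pants is a bordism from $T_\phi\sqcup T_\psi$ to $T_{\phi\psi}$.

Let $\rho$ be the reflection of one coordinate of $\mathbb R^{k-1}$. It induces an orientation-reversing diffeomorphism $T_\phi\cong T_{\rho\phi\rho}$. Hence the commutator $[\phi,\rho]=\phi\,(\rho\phi\rho)^{-1}$ satisfies
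$$A([\phi,\rho])=2A(\phi). \tag{2}$$

Under the hypotheses of the theorem we prove the following.

**Proposition 1.** *There is a homotopically trivial $\phi\in G_0$ with $A(\phi)\ne0$.*

**Proposition 2.** *Let $0\le s\le k-2$, let $\phi\in G_s$ be homotopically trivial, and let $\rho$ reflect the $(s+1)$-st coordinate from the end. Then $[\phi,\rho]$ is isotopic to an element of $G_{s+1}$.*

**Proof of the theorem.** Start with $\phi$ from Proposition 1 and apply Proposition 2 for $s=0,\dots,k-2$. By (2) we obtain a homotopically trivial family $\psi=(\psi_p)_{p\in S^{k-1}}\in G_{k-1}$ with
$$A(\psi)=2^{k-1}A(\phi)\neq0 .$$

Let $n\neq0$. Then $T=T_{\psi^n}$ is an $M$-bundle over $S^{k-1}\times S^1$ with $\hat A(T)=nA(\psi)\ne0$. It is homotopy equivalent to $M\times S^{k-1}\times S^1$. Stiefel–Whitney classes of closed manifolds are homotopy invariant, so $T$ is spin.

Suppose that $p\mapsto(\psi_p^n)^*g$ is homotopic in $\mathcal R^+(M)$ to the constant map $g$. A smooth homotopy, stationary near its ends, is a family of positive scalar curvature metrics on the fibres of $T$. Complete it to a Riemannian submersion metric and scale the fibre metrics by $\varepsilon^2$. The scalar curvature becomes $\varepsilon^{-2}\mathrm{scal}_{\rm fibre}+O(1)$, which is positive for small $\varepsilon$. This contradicts (D). So the class is nontrivial in $\mathcal R^+(M)$, and hence in $\mathcal R_C(M)$.

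If $k=2$ and the loop of metrics is only assumed to be a product of $h$ commutators, we get such fibre metrics on the fibre sum of $T$ with $M\times\Sigma_h$, where $\Sigma_h$ is the surface of genus $h$. This manifold is spin and has the same $\hat A$-genus as $T$, so the same contradiction follows. ∎

## 3. One diffeomorphism: proof of Proposition 1

Let $j\ge1$ be minimal with $p_j(M)\neq0$. If $4j=d$, then $\hat A(M)\ne0$ by (B), contradicting (D). So $4j<d$, and $i=m-j\geq1$.

Remove from $M$ an open disc slightly larger than $D$, and let $K\subset U\times\mathbb R^{k-1}$ be the product of the result with $D^{k-1}$. Then $K$ is compact and simply connected, of dimension $4m-1\ge7$. Its first nonzero Pontryagin class is $p_j$.

**A submanifold.** By Lefschetz duality there is $y\in H^{4i-1}(K,\partial K;\mathbb Z)$ with $\langle p_j(K)\,y,[K]\rangle\neq0$. By (A), after passing to a multiple, $y$ is induced by a map $K/\partial K\to S^{4i-1}$. The transverse preimage of a point other than the base point is a closed oriented submanifold $X^{4j}$ with trivial normal bundle. It has $p_1=\dots=p_{j-1}=0$ and $p_j[X]\ne0$. So $X$ satisfies (1), and $\operatorname{sign}X\neq0$.

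**The sign argument.** By (B), taking connected sums and choosing orientations, we find almost parallelisable manifolds $P^{4i}$ and $Q^{4m}$ with
$$a:=\operatorname{sign}X\cdot\operatorname{sign}P=-\operatorname{sign}Q\ne0 .$$
The manifold $(X\times P)\sqcup Q$ has signature zero. By (1), its $\hat A$-genus is
$$(-c_j)(-c_i)\,a+(-c_m)(-a)=(c_ic_j+c_m)\,a\neq0. \tag{3}$$
It remains to realise its bordism class by a mapping torus.

**Cut and paste.** The interior of $Y=K\times[0,1]$ contains a tubular neighbourhood $X\times D^{4i}$ and a disjoint disc $D^{4m}$. Let $P_\circ$ and $Q_\circ$ be the complements of open discs in $P$ and $Q$. Form $W$ from $Y$ by replacing
$$X\times D^{4i}\ \text{ by }\ X\times P_\circ,\qquad D^{4m}\ \text{ by }\ Q_\circ .$$

Extend the identity maps of the boundary spheres to maps $P_\circ\to D^{4i}$ and $Q_\circ\to D^{4m}$. These define a degree one map $f\colon W\to Y$ that is the identity outside the two pieces.

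The bundle $TW$ is pulled back along $f$. Indeed, take $TY$ outside the two pieces, $TX\oplus\mathbb R^{4i}$ over $X\times D^{4i}$, and $\mathbb R^{4m}$ over $D^{4m}$. Glue them using the boundary values of trivialisations of $TP_\circ$ and $TQ_\circ$. The resulting bundle on $Y$ pulls back to $TW$.

Regard $Y$ as a subset of $M\times S^{k-1}\times S^1$, and let $\widehat W$ be the closed manifold obtained by replacing $Y$ with $W$. It is bordant to
$$(M\times S^{k-1}\times S^1)\sqcup(X\times P)\sqcup Q .$$
The bordism is the usual one for a connected sum: attach $X\times D^{4i}\times[0,1]$ and $D^{4m}\times[0,1]$ to the cylinder on this union. The first summand bounds. Therefore $\operatorname{sign}\widehat W=0$, and $\hat A(\widehat W)\ne0$ by (3).

By additivity of the signature, $\operatorname{sign}W=\operatorname{sign}Y$. So by (C) we may assume that $f$ is a homotopy equivalence. The surgeries do not change the bordism class of $\widehat W$.

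**The diffeomorphism.** Now $W$ is a simply connected $h$-cobordism from $K\times0$ to $K\times1$. Hence there is a diffeomorphism $\Phi\colon K\times[0,1]\to W$ that is the identity on $K\times0$ and near $\partial K\times[0,1]$. Let $\phi$ be its restriction to $K\times1$, extended by the identity to $U\times\mathbb R^{k-1}$.

The map $\mathrm{pr}_K\circ f\circ\Phi$ is a homotopy from the identity to $\phi$, relative to $\partial K$. Also $\Phi$ identifies $T_\phi$ with $\widehat W$, up to orientation. Thus $A(\phi)\neq0$. ∎

## 4. Reflections: proof of Proposition 2

Put $V=U\times\mathbb R^{k-2-s}$. Use the exponential map to identify the line that $\rho$ reflects with $(0,\infty)$, so that $\rho(t)=1/t$. Put $Z=V\times(0,\infty)$.

An element of $G_s$ is then a family of diffeomorphisms of $Z$, parametrised by $p\in\mathbb R^s$ and equal to the identity for large $p$. Extending by the identity over $V\times0$, it defines a class in $\pi_sC(V)$. We will show that $\phi$ and $\rho\phi\rho$ define the same class. All constructions are made in families over $\mathbb R^s$, and $p$ is omitted from the notation.

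**Stabilisation.** By uniqueness of collars, we may require concordances to have the form $b\times\mathrm{id}$ near $V\times0$ without changing the homotopy groups of $C(V)$. Stabilisation spins such a concordance about its free end [GKK, §2.2]. Explicitly, put $\mathbb H=\mathbb R^r\times[0,\infty)$. If $f(v,t)=(v',t')$, then $\sigma^rf\in C(V\times\mathbb R^r)$ is given by
$$(\sigma^rf)(v,t\omega)=(v',t'\omega)\qquad\text{for unit vectors }\omega\in\mathbb H. \tag{4}$$
(To iterate the case $r=1$ literally, use the equivalent group of concordances whose double is smooth. Spinning preserves that condition.)

The bound on $k$ says that $d\ge\max(2k+5,3k+1)$. So (E) applies with $q=k-1$ to $V$ and to all its stabilisations. Since $s\le k-2$,
$$\sigma^r\colon\pi_sC(V)\to\pi_sC(V\times\mathbb R^r)\ \text{ is injective for every } r. \tag{5}$$

**Lemma 3.** *For large $r$, the families $\sigma^r\phi$ and $\sigma^r(\rho\phi\rho)$ have the same class in $\pi_sC(V\times\mathbb R^r)$.*

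*Proof.* Regard $B=\mathbb H\cup\{\infty\}$ as a round hemisphere, by stereographic projection. Then $0$ and $\infty$ are antipodal points of $\partial B$. Let $\Gamma$ be the group of diffeomorphisms of $V\times B$ that fix $V\times\infty$ pointwise. The subgroup fixing a neighbourhood of $V\times\infty$ is $C(V\times\mathbb R^r)$.

*Step 1: it suffices to compare the classes in $\pi_s\Gamma$.* Take the derivative on the normal bundle of $V\times\infty$ in $V\times\partial B$. By isotopy extension and uniqueness of collars and tubular neighbourhoods, this gives a homotopy fibre sequence
$$C(V\times\mathbb R^r)\longrightarrow\Gamma\longrightarrow \mathrm{Map}_c(V,GL_r(\mathbb R))\simeq\mathrm{Map}_c(V,O(r)),$$
where $c$ denotes compact support. The second map has a section, which sends $\alpha\colon V\to O(r)$ to $(v,w)\mapsto(v,\alpha(v)w)$. So the first map is injective on homotopy groups.

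*Step 2: fix a meridian.* Let $\gamma=\{te_1:0\le t\le\infty\}\subset\partial B$. We deform $\sigma^r\phi$ in $\Gamma$ to a family $F$ that fixes $V\times\gamma$ pointwise.

In polar coordinates,
$$V\times(B\setminus\{0,\infty\})=Z\times S^r_+ ,$$
where $S^r_+$ is the set of unit vectors of $\mathbb H$. By (4), $\sigma^r\phi$ is $\phi\times\mathrm{id}$ there. Its restriction to $Z\times e_1$ is the family of embeddings
$$Z\longrightarrow Z\times\partial S^r_+,\qquad z\longmapsto(\phi(z),e_1).$$

This family is homotopic, with compact support, to the constant family of inclusions. To see this, take a homotopy of $Z\times\mathbb R^s$ from $\phi$ to the identity and project it to $Z$. For $r\geq\dim Z+s+3$, general position turns this homotopy into an isotopy of families of embeddings. Extend it to an isotopy of $Z\times\partial S^r_+$, and then, using a collar, to an isotopy of $Z\times S^r_+$. Having compact support, it extends by the identity to $V\times B$. Composing it with $\sigma^r\phi$ gives the required deformation.

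*Step 3: rotate.* For $0\le\theta\le\pi$, let $R_\theta$ be the rotation of $B$ through the angle $\theta$, in the plane of the great circle $\mathbb Re_1\cup\{\infty\}$, that moves $\infty$ along $\gamma$. Since $F$ fixes $V\times\gamma$, each family $R_\theta^{-1}FR_\theta$ lies in $\Gamma$.

The deformation in Step 2 fixes $V\times0$, so its conjugate by $R_\pi$ also lies in $\Gamma$. Hence in $\pi_s\Gamma$ we have
$$[\sigma^r\phi]=[F]=[R_\pi^{-1}FR_\pi]=[R_\pi^{-1}(\sigma^r\phi)R_\pi].$$
Finally, $R_\pi(t\omega)=t^{-1}\bar\omega$, where $\bar\omega$ is $\omega$ with its first coordinate negated. So conjugation by $R_\pi$ takes $\phi\times\mathrm{id}$ to $\rho\phi\rho\times\mathrm{id}=\sigma^r(\rho\phi\rho)$. ∎

**End of the proof of Proposition 2.** By Lemma 3 and (5), $[\phi,\rho]$ is trivial in $\pi_sC(V)$. Choose a path $(y_u)_{u\in[0,1]}$ of families in $C(V)$ from the identity to $[\phi,\rho]$. Take it stationary near its ends, with $y_u=b_u\times\mathrm{id}$ near $V\times0$. Then $b_0=b_1=\mathrm{id}$. Put $b_u=\mathrm{id}$ for $u<0$.

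Choose a smooth $\lambda\colon[0,\infty)\to[0,1]$ that equals $0$ near $0$ and $1$ near $\infty$, and set
$$\beta_u(v,t)=(b_{u-\lambda(t)}(v),\,t).$$
Then $\beta_1\beta_u^{-1}y_u$ is the identity near $V\times0$ for every $u$. It is therefore an isotopy in $G_s$ from $\beta_1$ to $[\phi,\rho]$. The family $\beta_1$ preserves $t$ as well as $p$, so it lies in $G_{s+1}$. ∎

This completes the proof of the theorem.

## 5. A larger range

The upper bound on $k$ was used only for (5), so a better stability theorem can be substituted directly. This section is not needed for the theorem above.

**Corollary 4.** *If $d\ge10$, the theorem holds for all $1\le k\le d-3$ with $4\mid d+k$.*

*Proof.* Goodwillie, Krannich and Kupers, building on [KRW], prove the following [GKK, Corollary C and the discussion after it]. For a compact simply connected spin manifold of dimension $n\ge10$, all successive stabilisation maps are rationally $(n-4)$-connected.

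Our $V$ is the interior of such a manifold with $n\geq d$, and $s\le k-2\le d-5$. So for $s\geq1$ the kernel of the map in (5) is torsion. For $s=0$ it is trivial by (E). By Lemma 3, some positive power of $[\phi,\rho]$ is trivial in $\pi_sC(V)$. The end of §4 shows that this power is isotopic to an element of $G_{s+1}$. It is still homotopically trivial with $A\neq0$, so the argument of §2 applies. ∎
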